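# A SHORT PROOF OF THE RATES OF CONVERGENCE OF THE NONPARAMETRIC QUASI-MLE FOR GAUSSIAN LOCALLY STATIONARY PROCESSES

Claude

*Autonomous unpublished manuscript*

This paper gives a short, self-contained proof of the theorem of Dahlhaus and Polonik on nonparametric quasi-likelihood estimation of a time-varying spectral density. One risk bound covers sieve and global estimators, for correctly specified as well as misspecified models.

Peeling and the maximal inequalities of the original proof are replaced by an approximation on at most two finite nets. What makes this possible is a bound on the modulus of continuity of the empirical spectral process that requires no entropy condition.

The rates are obtained in mean square. For entropy exponents greater than one, they are faster than the original rates.

**1. Introduction.** A time series such as $X_{t,n}+\alpha(t/n)X_{t-1,n}=\sigma(t/n)\varepsilon_t$ has a spectral density that depends on time as well as on frequency. Locally stationary processes [1] provide a framework for estimating this density, and a Whittle-type likelihood for them was developed in [2]. Dahlhaus and Polonik [4] optimize this likelihood over a class of functions. Their main result, Theorem 2.6 of [4], bounds the rate of convergence of the estimator in terms of the metric entropy of the class.

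Their proof passes from a Bernstein inequality to two maximal inequalities, one for sieves and one for infinite-dimensional classes. The second requires chaining along a recursively constructed sequence of scales. Both are then applied on dyadic shells. Bias and covariance estimates are taken from the companion paper [5]. Van Bellegem and Dahlhaus [10] obtain a related risk bound for model selection among sieves. The theorem itself is discussed in [5] and in the survey [3], but we know of no second proof.

We use the fact that the assumptions of the theorem already control the fine-scale behavior of the empirical spectral process. The Fourier coefficients of the inverse spectra have summable total variation in time, so their Haar coefficients are summable with geometric weights. This gives a modulus of continuity directly. The entropy is then needed at only one or two radii. Peeling is avoided by subtracting a quadratic term before maximizing over a finite set, as in Liang, Rakhlin and Sridharan [8].

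Section 2 states the theorem and compares the two proofs. Section 3 states three lemmas on the empirical spectral process. Section 4 contains the proofs, with a covariance calculation left to the Appendix. No result from the cited papers is used without proof.

## 2. Basic ideas and the main result.

2.1. *Locally stationary processes.* The setting is that of [4]. Write $V(g)$ for the total variation of $g$. Fix $\kappa>0$, and put $\ell(j)=1$ for $|j|\le1$ and $\ell(j)=|j|\log^{1+\kappa}|j|$ otherwise.

DEFINITION 2.1. A Gaussian array $X_{t,n}$, $1\le t\le n$, is *locally stationary* if
$$X_{t,n}=\sum_{j\in\mathbf Z}a_{t,n}(j)\varepsilon_{t-j}$$
with uncorrelated $\varepsilon_t$ of mean zero and variance one, and if there are a constant $K$ and functions $a(\cdot,j):(0,1]\to\mathbf R$ such that, for all $j$ and $n$,
$$\max\Big\{\sup_t|a_{t,n}(j)|,\ \sup_u|a(u,j)|,\ V(a(\cdot,j))\Big\}\le\frac K{\ell(j)},\tag{1}$$
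$$\sum_{t=1}^n|a_{t,n}(j)-a(t/n,j)|\le K.\tag{2}$$

The time-varying covariance and spectral density are
$$c(u,k)=\sum_ja(u,j+k)a(u,j),\qquad f(u,\lambda)=\frac1{2\pi}\sum_kc(u,k)e^{-i\lambda k}.$$

Throughout, $n\ge2$, and $C$ denotes constants that depend only on $K$ and $\kappa$. We write $X_t=X_{t,n}$ and set $X_t=0$ for $t\notin\{1,\dots,n\}$. Double integrals extend over $(0,1]\times[-\pi,\pi]$. The real $L_2$-space on this rectangle has inner product $\langle\cdot,\cdot\rangle$ and norm $\rho_2$, and $\rho_2(\phi,\psi)=\rho_2(\phi-\psi)$. As in [4], measurability is taken for granted.

2.2. *The estimator.* For $u\in(0,1]$, let $t=\lceil nu\rceil$ and $\bar u=t/n$, and define
$$Y_k(u)=X_{t+\lceil k/2\rceil}X_{t-\lfloor k/2\rfloor},\qquad J(u,\lambda)=\frac1{2\pi}\sum_kY_k(u)e^{-i\lambda k}.$$
This is the pre-periodogram of [9], extended to a step function in $u$. Note that $Y_k=Y_{-k}$, and that $Y_k=0$ for $|k|\ge n$. The contrast and its limit are
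$$\mathcal L_n(g)=\frac1{4\pi n}\sum_{t=1}^n\int_{-\pi}^{\pi}\Big\{\log g(t/n,\lambda)+\frac{J(t/n,\lambda)}{g(t/n,\lambda)}\Big\}d\lambda,\qquad \mathcal L(g)=\frac1{4\pi}\iint\Big\{\log g+\frac fg\Big\}.$$

Given classes $\mathcal F_n$ and $\mathcal F$ of positive functions, let $\widehat f_n$ minimize $\mathcal L_n$ over $\mathcal F_n$. Let $f_{\mathcal F}$ and $f_{\mathcal F_n}$ minimize $\mathcal L$ over $\mathcal F$ and $\mathcal F_n$, respectively. If $f\in\mathcal F$, then $f_{\mathcal F}=f$.

2.3. *Asymptotic properties of the estimator.* We work with the inverse spectra $\mathcal F_n^*=\{1/g:g\in\mathcal F_n\}$. Up to a small remainder, $4\pi\mathcal L_n(1/\phi)$ is the sum of
$$\Psi(\phi)=4\pi\mathcal L(1/\phi)=\iint(\phi f-\log\phi)\qquad\text{and}\qquad Z(\phi)=\langle\phi,J-\mathrm EJ\rangle.$$
The first functional is deterministic and convex, and the second is linear. To state the assumptions, put
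$$\hat\phi(u,k)=\int_{-\pi}^\pi\phi(u,\lambda)e^{i\lambda k}d\lambda,\qquad\rho_\infty(\phi)=\sum_k\sup_u|\hat\phi(u,k)|,\qquad v_\Sigma(\phi)=\sum_kV(\hat\phi(\cdot,k)).$$

ASSUMPTION 2.2. (a) The minimizers $\widehat f_n$ and $f_{\mathcal F}$ exist, and $f_{\mathcal F}$ is unique, positive and finite.

(b) There are finite constants $0<M_*\le1\le M^*$, $\rho_\infty$ and $v_\Sigma$, possibly depending on $n$, such that every $\phi\in\mathcal F_n^*$ satisfies
$$M_*\le\phi\le M^*,\qquad\rho_\infty(\phi)\le\rho_\infty,\qquad v_\Sigma(\phi)\le v_\Sigma.$$

These conditions are part of Assumption 2.4 of [4]. Let
$$c_n=\max\{\rho_\infty,v_\Sigma,(M^*)^2\}.$$
An *$\eta$-net* is a subset of $\mathcal F_n^*$ that contains a point within $\rho_2$-distance $\eta$ of each element of $\mathcal F_n^*$. Let $H(\eta)$ be the logarithm of the smallest size of an $\eta$-net.

THEOREM 2.3 (Rates of convergence). *Let $X_{t,n}$ be Gaussian and locally stationary, and let Assumption 2.2 hold.*

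Part I (Sieve estimation). *Suppose that $H(\eta)\le Ak_n\log(n/\eta)$ for $0<\eta\le1$, where $A>0$ and $k_n\ge1$. If $f\in\mathcal F$, put $a_n=\inf_{g\in\mathcal F_n}\rho_2(1/f_{\mathcal F},1/g)$. Then*
$$\mathrm E\,\rho_2\Big(\frac1{\widehat f_n},\frac1{f_{\mathcal F}}\Big)^2=O(\delta_n^2)\tag{3}$$
*with*
$$\delta_n=\frac{M^*}{M_*}\max\Big\{\sqrt{\frac{c_nk_n\log n}n},\ a_n\Big\}.$$
*If $f\notin\mathcal F$ and every $\mathcal F_n^*$ is convex, the same is true with $b_n=\rho_2(1/f_{\mathcal F},1/f_{\mathcal F_n})$ in place of $a_n$.*

Part II (Global estimation). *Suppose that $\mathcal F_n=\mathcal F$ for all $n$, and that $f\in\mathcal F$ or $\mathcal F^*$ is convex. If $H(\eta)\le A\eta^{-\gamma}$ for $0<\eta\le1$ and some $A,\gamma>0$, then (3) holds with*
$$\delta_n=n^{-1/(2(1+\gamma))}.$$

As in [4], the definition of $b_n$ presupposes that $f_{\mathcal F_n}$ exists.

*Remark.* By Markov's inequality, this implies all of Theorem 2.6 of [4], which asserts bounds of the form $O_P(\delta_n)$. The rates coincide in Part I and for $\gamma<1$. For $1\le\gamma<2$, the rate in [4] is $n^{-(2-\gamma)/(4\gamma)}(\log n)^{(\gamma-1)/(2\gamma)}$. Since
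$$\frac1{2(1+\gamma)}-\frac{2-\gamma}{4\gamma}=\frac{(\gamma-1)(\gamma+2)}{4\gamma(1+\gamma)},$$
our rate is the same for $\gamma=1$ and faster for $\gamma>1$.

2.4. *Discussion.* The saving comes from Lemma 3.2 below. That lemma and two maxima over finite sets replace the maximal inequalities of [4] (Theorems 4.3 and 4.4), their side conditions and exceptional events, and both peeling arguments. One net suffices for Part I and for $\gamma\ge1$. For $\gamma<1$, a single link of the original chain remains.

The lemma also handles the boundary case $\gamma=1$, which includes monotone variance functions. There the entropy integral in condition (48) of [4] grows like $\log n$, so a direct application of that condition loses a factor $\sqrt{\log n}$ against the stated rate $n^{-1/4}$. No such loss occurs here. We do not settle the question, raised in [4], of whether the global estimator attains the optimal rate.

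Several ingredients are borrowed. The process $\sqrt nZ$ is the time-averaged process in (71) of [4]. The matrix estimates in Lemma 3.1 and the discretization estimates in Lemma 3.3 also follow [4], and Lemma A.1 is a version of the covariance and bias bounds of [5]. The bound on the $\chi^2$ moment generating function is classical (cf. [7]). Comparison with a midpoint is familiar from likelihood theory for independent data [11], and the quadratic offset is taken from [8]. Splitting coefficients at a threshold is a standard way to bound a process on the intersection of an $\ell_1$-ball and an $\ell_2$-ball; see [6] for bounds of this kind. Neumann and von Sachs [9] threshold wavelet coefficients of the pre-periodogram to construct an estimator, whereas here thresholding occurs only in the proof.

**3. The time-varying empirical spectral process.** In this section, $X_{t,n}$ is Gaussian and locally stationary. The first lemma concerns a single function.

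LEMMA 3.1 (Exponential moments). *There is a constant $C_0\ge1$, depending only on $K$ and $\kappa$, such that for $\phi\in L_2$,*
$$\mathrm Ee^{Z(\phi)}\le\exp\Big\{\frac{C_0^2\rho_2(\phi)^2}n\Big\}\qquad\text{whenever}\quad\min\Big\{\frac{\rho_\infty(\phi)}n,\frac{\rho_2(\phi)}{\sqrt n}\Big\}\le\frac1{C_0}.\tag{4}$$
*Consequently, if $\tau>0$ and $\rho_2(\phi)\le\tau$, then*
$$\mathrm E\exp\Big\{\frac{\sqrt n\,|Z(\phi)|}{C_0\tau}\Big\}\le6.\tag{5}$$

The second lemma controls the error made in passing to a net.

LEMMA 3.2 (Modulus of continuity). *For all $\epsilon>0$ and $v\ge0$,*
$$\mathrm E\sup\{|Z(\phi)|:\rho_2(\phi)\le\epsilon,\ v_\Sigma(\phi)\le v\}\le C\big(\epsilon+\sqrt{v\epsilon}\,n^{-1/4}\big).$$

The third bounds the remainder mentioned in Section 2.3.

LEMMA 3.3 (Remainder). *Under Assumption 2.2(b), the variable*
$$R_n=\sup_{\phi\in\mathcal F_n^*}|4\pi\mathcal L_n(1/\phi)-\Psi(\phi)-Z(\phi)|$$
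*satisfies $\mathrm ER_n\le Cc_n\log n/(M_*n)$.*

**4. Proofs.** For finitely many random variables $W_i$ and $\theta>0$, Jensen's inequality gives
$$\mathrm E\max_iW_i\le\frac1\theta\log\sum_i\mathrm Ee^{\theta W_i}.\tag{6}$$
Let $S=\max\{1,(K\sum_j1/\ell(j))^2\}$, and let $\Sigma$ be the covariance matrix of $X=(X_1,\dots,X_n)'$. Since $\Sigma_{sr}=\sum_ja_{s,n}(j+s-r)a_{r,n}(j)$, condition (1) bounds the absolute row sums of $\Sigma$ by $S$. It bounds $\sum_k|c(u,k)|$ in the same way. The spectral norm of a symmetric matrix is at most its largest absolute row sum, so
$$\|\Sigma\|_{\rm spec}\le S,\qquad f\le S.\tag{7}$$

PROOF OF THEOREM 2.3. Write $\phi_n=1/\widehat f_n$ and choose a nonrandom $\psi\in\mathcal F_n^*$ as follows. If $f\notin\mathcal F$, take $\psi=1/f_{\mathcal F_n}$. If $f\in\mathcal F$, take $\psi=1/f$ in Part II, and any $\psi$ with $\rho_2(\psi,1/f)\le a_n+1/n$ in Part I. Put
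$$d=\rho_2(\psi,1/f_{\mathcal F}),\qquad D=\rho_2(\phi_n,\psi),\qquad\beta=\frac1{16(M^*)^2}.$$
Thus $d=0$ in Part II, while $d\le a_n+1/n$ or $d=b_n$ in Part I. We may assume that $d$ is finite.

*Step 1: The basic inequality.* Let $\chi=(\phi_n+\psi)/2$. We first show that
$$\Psi(\psi)-\Psi(\chi)\le Sd^2/M_*.\tag{8}$$
If $f\notin\mathcal F$, then $\chi\in\mathcal F_n^*$ by convexity, so the left side is nonpositive. If $f\in\mathcal F$, use $\chi f-\log\chi\ge1+\log f$. With $x=\psi f$, the integrand on the left side is then at most
$$x-1-\log x\le\frac{(x-1)^2}x=\frac f\psi\Big(\psi-\frac1f\Big)^2,$$
and (8) follows from (7).

Next,
$$\Psi(\phi_n)+\Psi(\psi)-2\Psi(\chi)=-\iint\log\Big\{1-\Big(\frac{\phi_n-\psi}{\phi_n+\psi}\Big)^2\Big\}\ge4\beta D^2.$$
The left side equals $\{\Psi(\phi_n)-\Psi(\psi)\}+2\{\Psi(\psi)-\Psi(\chi)\}$. Since $\mathcal L_n(1/\phi_n)\le\mathcal L_n(1/\psi)$, the first difference is at most $Z(\psi-\phi_n)+2R_n$. Hence
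$$4\beta D^2\le Z(\psi-\phi_n)+2R_n+2Sd^2/M_*.\tag{9}$$

*Step 2: Two nets.* Let $0<\epsilon\le\eta\le1$. Take smallest nets $\mathcal N_\eta$ and $\mathcal N_\epsilon$, and let $\phi'\in\mathcal N_\eta$ and $\phi''\in\mathcal N_\epsilon$ be nearest to $\phi_n$. If $\epsilon=\eta$, take the same net and the same point. Define
$$T_1=Z(\psi-\phi')-\beta\rho_2(\psi,\phi')^2,\qquad T_2=Z(\phi'-\phi''),\qquad T_3=Z(\phi''-\phi_n).$$
Since $\rho_2(\psi,\phi')^2\le2D^2+2\eta^2$, inequality (9) gives
$$2\beta D^2\le T_1+T_2+T_3+\eta^2+2R_n+2Sd^2/M_*.\tag{10}$$

For $T_1$, put $\theta=n/(16C_0^2c_n)$. For each fixed $\phi\in\mathcal N_\eta$ we have $\rho_\infty(\psi-\phi)\le2c_n$, so (4) applies to $\theta(\psi-\phi)$. Because $C_0^2\theta/n\le\beta$, it yields
$$\mathrm E\exp\big[\theta\{Z(\psi-\phi)-\beta\rho_2(\psi,\phi)^2\}\big]\le1.$$
By (6), $\mathrm ET_1\le Cc_nH(\eta)/n$.

The term $T_2$ vanishes if $\epsilon=\eta$. Otherwise, $\phi'-\phi''$ lies in a nonrandom set of at most $e^{2H(\epsilon)}$ functions of norm at most $2\eta$. By (5) and (6), $\mathrm ET_2\le C\eta(1+H(\epsilon))/\sqrt n$.

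Lemma 3.2 with $v=2c_n$ bounds $\mathrm ET_3$, and Lemma 3.3 bounds $\mathrm ER_n$. Take expectations in (10) and use $\rho_2(\phi_n,1/f_{\mathcal F})\le D+d$. This gives the risk bound
$$\mathrm E\,\rho_2\Big(\phi_n,\frac1{f_{\mathcal F}}\Big)^2\le C(M^*)^2\Big\{\frac{d^2}{M_*}+\frac{c_n\log n}{M_*n}+\frac{c_nH(\eta)}n+\eta+\mathbf 1_{\{\epsilon<\eta\}}\frac{\eta H(\epsilon)}{\sqrt n}+\frac{\sqrt{c_n\epsilon}}{n^{1/4}}\Big\}.\tag{11}$$

*Step 3: Choice of the radii.* In Part I, take $\epsilon=\eta=n^{-2}$, so that $H(\eta)\le3Ak_n\log n$. Since $c_n,k_n\ge1$ and $M_*\le1$, the right side of (11) is
$$O\Big(\frac{(M^*)^2}{M_*}\Big\{d^2+\frac{c_nk_n\log n}n\Big\}\Big)=O(\delta_n^2).$$

In Part II the class is fixed, so $M_*$, $M^*$ and $c_n$ can be chosen independently of $n$. Take $\eta=n^{-1/(1+\gamma)}=\delta_n^2$. Then $H(\eta)/n\le A\eta$, and the first four terms in (11) are $O(\eta)$.

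If $\gamma\ge1$, take $\epsilon=\eta$. The fifth term vanishes, and the sixth is $O(\eta)$ because $\eta\ge n^{-1/2}$.

If $\gamma<1$, take $\epsilon=n^{-1/(2\gamma)}<\eta$. The fifth term is at most $A\eta$. The sixth is $O(n^{-(1+\gamma)/(4\gamma)})$, which is $O(\eta)$ because $(1+\gamma)^2\ge4\gamma$. $\square$

PROOF OF LEMMA 3.1. By the definition of $J$,
$$\langle\phi,J\rangle=\frac1{2\pi}\sum_k\int_0^1\operatorname{Re}\hat\phi(u,k)\,Y_k(u)\,du.\tag{12}$$
The map $(t,k)\mapsto(s,r)=(t+\lceil k/2\rceil,t-\lfloor k/2\rfloor)$ is a bijection of $\mathbf Z^2$, with inverse $t=\lfloor(s+r)/2\rfloor$, $k=s-r$. Therefore $\langle\phi,J\rangle=X'BX$ for the symmetric matrix
$$B_{sr}=\frac1{2\pi}\int_{(t-1)/n}^{t/n}\operatorname{Re}\hat\phi(u,k)\,du,\qquad1\le s,r\le n.$$
Its absolute row sums are at most $\rho_\infty(\phi)/n$. The Cauchy–Schwarz inequality and Parseval's identity give $\sum_{s,r}B_{sr}^2\le\rho_2(\phi)^2/n$. By (7), the eigenvalues $\mu_i$ of $\Sigma^{1/2}B\Sigma^{1/2}$ thus satisfy
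$$\max_i|\mu_i|\le S\rho_\infty(\phi)/n,\qquad\sum_i\mu_i^2\le S^2\rho_2(\phi)^2/n.$$

Take $C_0=4S$. The condition in (4) then implies $\max_i|\mu_i|\le1/4$. The variable $Z(\phi)$ has the law of $\sum_i\mu_i(\zeta_i^2-1)$ with independent standard normal $\zeta_i$, and
$$\log\mathrm Ee^{\mu(\zeta_i^2-1)}=-\mu-\tfrac12\log(1-2\mu)\le2\mu^2\qquad\text{for }|\mu|\le\tfrac14.$$
Summing over $i$ proves (4). For (5), apply (4) to $\pm\sqrt n\,\phi/(C_0\tau)$ and use $2e<6$. $\square$

PROOF OF LEMMA 3.2. For a dyadic interval $I\subset[0,1]$ of length $2^{-l}$, let $h_I$ equal $2^{l/2}$ on the left half of $I$, $-2^{l/2}$ on the right half, and zero elsewhere. These are the Haar functions of level $l$. Include the constant function in level $0$, so that all levels together form an orthonormal basis of $L_2[0,1]$.

Let $\mathcal W_l$ consist of the $L_2$-normalized products $h(u)\cos k\lambda$, with $h$ of level $l$ and $0\le k<n$. Then $|\mathcal W_l|\le2^{l+1}n$. These products are orthonormal, and $J-\mathrm EJ$ lies in their closed span. Hence
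$$Z(\phi)=\sum_{l\ge0}\sum_{w\in\mathcal W_l}\langle\phi,w\rangle Z(w).\tag{13}$$
Pairing points in the two halves of $I$ shows that $|\int gh_I|$ is at most $2^{-l/2}$ times the variation of $g$ on $I$. Apply this to $g=\operatorname{Re}\hat\phi(\cdot,k)$ and sum over $I$ and $k$ to get
$$\sum_{w\in\mathcal W_l}|\langle\phi,w\rangle|\le2^{-l/2}v_\Sigma(\phi),\qquad l\ge1.\tag{14}$$

Fix a real number $L\ge0$. For $w\in\mathcal W_l$, define the threshold and the excess over it by
$$\tau_l=(l-L)_+,\qquad r_w=\big(\sqrt n\,|Z(w)|/C_0-\tau_l\big)_+.$$
Since $x_+^2\le e^x$, (5) gives $\mathrm Er_w^2\le6e^{-\tau_l}$. As $e>2$, the variable $Q=(\sum_wr_w^2)^{1/2}$ satisfies
$$\mathrm EQ^2\le12n\sum_{l\ge0}2^le^{-\tau_l}\le Cn2^L.$$

Insert $|Z(w)|\le C_0(r_w+\tau_l)/\sqrt n$ in (13). Use the Cauchy–Schwarz and Bessel inequalities for the excesses. Use (14) for the thresholds, noting that $\tau_0=0$. For every $\phi$ in the supremum, this gives
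$$|Z(\phi)|\le\frac{C_0}{\sqrt n}\Big(\epsilon Q+v\sum_{l\ge1}\tau_l2^{-l/2}\Big)\le\frac C{\sqrt n}\big(\epsilon Q+v2^{-L/2}\big).$$
The right side does not depend on $\phi$, and its mean is at most $C(\epsilon2^{L/2}+v2^{-L/2}/\sqrt n)$. Choose $2^L=1+v/(\epsilon\sqrt n)$. $\square$

PROOF OF LEMMA 3.3. Put $\bar\phi(u,\lambda)=\phi(\bar u,\lambda)$. Then $4\pi\mathcal L_n(1/\phi)=\langle\bar\phi,J\rangle-\iint\log\bar\phi$, so
$$4\pi\mathcal L_n(1/\phi)-\Psi(\phi)-Z(\phi)=\langle\bar\phi-\phi,J\rangle+\iint(\log\phi-\log\bar\phi)+\langle\phi,\mathrm EJ-f\rangle.\tag{15}$$
Summing variations over the $n$ intervals $((t-1)/n,t/n]$ gives
$$\sum_k\int_0^1|\hat\phi(\bar u,k)-\hat\phi(u,k)|\,du\le v_\Sigma/n.\tag{16}$$

By (12) and (16), the first term on the right of (15) has absolute value at most $v_\Sigma\max_tX_t^2/n$. The second has absolute value at most $M_*^{-1}\iint|\bar\phi-\phi|$, which is at most $v_\Sigma/(M_*n)$ by Fourier inversion and (16). For the third, Parseval's identity and Lemma A.1 give
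$$|\langle\phi,\mathrm EJ-f\rangle|\le\rho_\infty\sup_k\int_0^1|\mathrm EY_k(u)-c(u,k)|\,du\le C\rho_\infty/n.$$
These bounds are uniform over $\mathcal F_n^*$. Finally, $\mathrm E\exp\{X_t^2/(4S)\}\le\sqrt2$ by (7), so (6) yields $\mathrm E\max_tX_t^2\le C\log n$. $\square$

## APPENDIX: AN AUXILIARY RESULT

LEMMA A.1. *Under (1) and (2), for every $k\in\mathbf Z$,*
$$\int_0^1|\mathrm EY_k(u)-c(u,k)|\,du\le C/n.$$

PROOF. Set $a_{t,n}(j)=0$ for $t\notin\{1,\dots,n\}$ and $a(u,j)=0$ for $u\notin(0,1]$. Then (2) holds with the sum taken over all $t\in\mathbf Z$, and $a(\cdot,j)$ has variation at most $3K/\ell(j)$ on $\mathbf R$.

Let $m$ be an integer. For $u\in((t-1)/n,t/n]$, the points $u$ and $(t+m)/n$ lie in a block of $|m|+1$ consecutive closed grid intervals of length $1/n$. As $t$ varies, each grid interval occurs in at most $|m|+1$ blocks. Together with (2), this gives
$$\int_0^1|a_{\lceil nu\rceil+m,n}(j)-a(u,j)|\,du\le\frac Kn+\frac{3K(|m|+1)}{n\,\ell(j)}\le\frac Cn\Big(1+\frac{|m|}{\ell(j)}\Big).\tag{17}$$

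With $t=\lceil nu\rceil$, we have
$$\mathrm EY_k(u)=\sum_ja_{t+\lceil k/2\rceil,n}(j+k)\,a_{t-\lfloor k/2\rfloor,n}(j).$$
Replace the two factors, one at a time, by $a(u,j+k)$ and $a(u,j)$. By (1) and (17),
$$\int_0^1|\mathrm EY_k(u)-c(u,k)|\,du\le\frac Cn\sum_j\Big\{\frac1{\ell(j)}+\frac1{\ell(j+k)}+\frac{|k|}{\ell(j)\ell(j+k)}\Big\}.$$
The sum is bounded uniformly in $k$, because $|k|\le|j|+|j+k|\le C\{\ell(j)+\ell(j+k)\}$ and $\sum_j1/\ell(j)<\infty$. $\square$
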